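# Phonon-mediated Casimir interaction at finite impurity concentration: exact long-distance law and isotopic phase separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Casimir interaction between mass impurities in a harmonic crystal with any unit cell, any elastic anisotropy and any impurity concentration. We derive its exact long-distance form, to all orders in the mass differences and uniformly in temperature. The amplitude is bilinear in the two mass differences and otherwise depends only on the elastic constants and the mean density. We then prove that in two and three dimensions these forces cause a first-order phase transition: a mixture of isotopes with masses $m$ and $M$ separates below a temperature of order $(M-m)^2$. The proof uses a contour estimate that needs no symmetry between the isotopes and no truncation of the many-body forces.

## I. Introduction

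Two defects in a solid change its zero-point energy by an amount that depends on their separation. This is the phonon counterpart of the Casimir effect [1]. Montroll and Potts calculated such energies for isotopes and other point defects in simple cubic lattices [2]. The subject was later taken up for one-dimensional quantum liquids [3,4] and chains [5]. Pavlov, van den Brink and Efremov [6] treated two impurities in an otherwise perfect medium with one isotropic phonon branch. For finite masses they found a decay $r^{-(2D+1)}$ in $D$ dimensions, which becomes exponential at nonzero temperature. Rodin showed that the interaction of several impurities in a chain is not pairwise additive [7]. Lee and Rodin gave a determinant formula for general harmonic systems and evaluated it numerically for chains and a molecule [8]. Related forces have been obtained for polarons in superfluids [9], elastic plates [10] and localized spins [11].

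These works concern a few defects in a perfect host. At finite concentration every phonon is scattered by infinitely many impurities, and forces involving any number of them appear. Prigogine, Bingen and Jeener concluded in 1954 that zero-point motion separates an isotopic mixture at $T=0$ [12]. We are not aware of a proof that the separation survives at positive temperature.

Here we treat both the pair law and the thermodynamics at arbitrary concentration. We obtain the exact asymptotic interaction in polyatomic, anisotropic and isotopically disordered crystals. The finite-mass law of Ref. [6] is its one-branch, zero-concentration case. We also prove that every stable finite-range harmonic crystal in $D=2,3$ has an isotopic miscibility gap at positive temperature, and we determine the scale of the transition temperature up to constants.

Section II defines the model, Sec. III gives the pair interaction, and Sec. IV treats the mixture. Section V discusses the method and its limits. The longer estimates are in the appendices.

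## II. Mass impurities in a harmonic crystal

Consider a Bravais lattice in $D=1,2,3$ dimensions, with cells of unit volume and $\nu$ atoms per cell. Atom $i$ lies in the cell $\mathbf x_i$, and its displacement has $s$ components. The model of Ref. [6] has $s=\nu=1$, while a real solid has $s=D$. With $\hbar=k_B=1$,

$$
H=\sum_i\frac{\mathbf p_i^2}{2m_i}+\frac12\sum_{i,j}\mathbf u_i\cdot K_{ij}\mathbf u_j. \tag{1}
$$

The force constants $K$ are real, symmetric, periodic and of finite range. We assume stability in the following sense. The $\nu s\times\nu s$ Fourier transform obeys $\hat K(\mathbf k)\ge c_0k^2$ in the Brillouin zone (BZ), and the kernel of $\hat K(0)$ consists of the $s$ rigid translations.

The masses are arbitrary numbers in an interval $[m_-,m_+]$ with $0<m_-<m_+<\infty$. Below, $a,b,C,c_1,c_2,\dots$ are positive constants that depend only on $K$ and $m_\pm$. The value of $C$ may change from line to line.

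Take $N=L^D$ cells with periodic boundary conditions, and let $\hat m$ be the diagonal mass matrix. The product formula for $\sinh$ gives the vibrational free energy

$$
F=F_0-\frac{sT}{2}\sum_i\ln m_i+T\sum_{n\ge1}\ln\det\!\left(1+\omega_n^{-2}\hat m^{-1}K\right),\qquad \omega_n=2\pi nT, \tag{2}
$$

where $F_0$ is independent of the masses. The zero modes can be regularized by adding a small constant to $K$; in the limit this affects only $F_0$. At $T=0$, $T\sum_{n\ge1}$ stands for $\int_0^\infty d\omega/2\pi$.

We use the full Green's function, which contains the scattering on all impurities:

$$
G(\omega)=(K+\omega^2\hat m)^{-1},\qquad \Gamma(\omega)=\omega^2G(\omega). \tag{3}
$$

## III. The Casimir interaction

Up to terms that involve one mass at a time, the determinant in Eq. (2) is $\det(K+\omega_n^2\hat m)$. Since $G$ is real and symmetric, differentiation gives, for $i\ne j$,

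$$
W_{ij}\equiv-\frac{\partial^2F}{\partial m_i\,\partial m_j}=T\sum_{n\ge1}\|\Gamma_{ij}(\omega_n)\|^2\ge0. \tag{4}
$$

Here $\|\cdot\|^2$ is the sum of squares of the entries of the $s\times s$ block.

Now change $m_i$ and $m_j$ by $\delta_i$ and $\delta_j$, keeping all other masses fixed and all masses within $[m_-,m_+]$. The interaction is the part of the free-energy change that is not additive:

$$
U_{ij}=-\int_{m_i}^{m_i+\delta_i}\!dm_i'\int_{m_j}^{m_j+\delta_j}\!dm_j'\;W_{ij}. \tag{5}
$$

Thus mass changes of equal sign attract in every environment, and those of opposite sign repel. This rule was noted for chains in Ref. [7]. In the infinite crystal we use Eqs. (4) and (5) with the resolvent of the infinite lattice.

### A. Bounds at any concentration

Let $\mathbf r=\mathbf x_i-\mathbf x_j\neq0$. For every configuration of masses and every $T\ge0$,

$$
W_{ij}\le\frac{C}{r^{2D+1}}\,e^{-ar\min(T,1)}. \tag{6}
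$$

In $D=2,3$ there is a matching lower bound, again for every configuration:

$$
W_{ij}\ge\frac{c_1}{r^{2D+1}}\qquad\text{if } r\ge r_0\text{ and } Tr\le c_2. \tag{7}
$$

The length $r_0$ depends only on $K$ and $m_\pm$. In these dimensions, therefore, no arrangement of the other impurities can screen the interaction or change its exponent. The proofs are in Appendices A and C.

### B. Long-distance law

We say that a configuration has mean density $\rho$ if, for every cube $Q\subset\mathbb R^D$,

$$
\lim_{R\to\infty}R^{-D}\sum_{\mathbf x_i\in RQ}m_i=\rho\,|Q|. \tag{8}
$$

This holds for periodic configurations and for finitely many impurities in a periodic host. By the ergodic theorem it also holds almost surely for stationary ergodic mixtures of any concentration.

Let $\Lambda(\mathbf q)$ be the $s\times s$ acoustic matrix of the crystal, defined in Eq. (B1). It is quadratic in $\mathbf q$, and its coefficients are the elastic constants [13]. The Green's function of the elastic continuum is

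$$
\mathcal G(\mathbf r,\omega)=\int\frac{d^Dq}{(2\pi)^D}\,e^{\mathrm i\mathbf q\cdot\mathbf r}\left[\Lambda(\mathbf q)+\rho\omega^2\right]^{-1}. \tag{9}
$$

*The pair law.* Suppose that Eq. (8) holds, fix atom $j$, and let $r\to\infty$. Then

$$
U_{ij}=-\delta_i\delta_j\left[\mathcal W(\mathbf r,T)+o\!\left(r^{-2D-1}\right)\right],\qquad
\mathcal W(\mathbf r,T)=T\sum_{n\ge1}\omega_n^4\,\|\mathcal G(\mathbf r,\omega_n)\|^2. \tag{10}
$$

The error is uniform in $T\ge0$, in the direction of $\mathbf r$, and in $\delta_i,\delta_j$. The derivation is in Appendix B.

Equation (10) does not assume small mass differences. It is independent of the sublattices of the two atoms, of their local environments and of the optical phonons. The function $r^{2D+1}\mathcal W$ depends only on the direction $\hat{\mathbf r}$ and on $Tr$. At $T=0$ it is strictly positive in every direction (Appendix C). Rescaling $\omega$ shows that the other impurities then enter only through a factor $\rho^{-5/2}$.

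### C. Explicit amplitudes

*One branch.* For $\Lambda=\rho c^2q^2$ and $T=0$,

$$
\rho^2\mathcal W=\frac{c}{32\pi r^3},\qquad\frac{27c}{4096\pi r^5},\qquad\frac{3c}{128\pi^3r^7}\qquad(D=1,2,3). \tag{11}
$$

In a perfect host this is the law of Ref. [6], whose zero-frequency $T$-matrix is $(M-m)/m$. The $D=2,3$ coefficients printed in the main text of its arXiv version are larger than Eq. (11) by the factor $2\pi$ of the frequency measure.

*Isotropic solid.* For $s=D=3$, with longitudinal and transverse sound velocities $c_L$ and $c_T$, Appendix D gives at $T=0$

$$
U_{ij}\simeq-\frac{\hbar\,\delta_i\delta_j}{128\pi^3\rho^2r^7}\left[43c_L+46c_T-\frac{128\,c_Lc_T\,(c_L^2+3c_Lc_T+c_T^2)}{(c_L+c_T)^3}\right]. \tag{12}
$$

The purely longitudinal term contains the number 43 known from superfluids [9]. The purely transverse term contains twice the number 23 of Casimir and Polder [14]. The last term comes from the exchange of one phonon of each kind. For $c_L=c_T$, Eq. (12) is three times the one-branch result, as it must be.

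## IV. Mixture of two isotopes

Let $D=2$ or $3$. One sublattice carries two isotopes with masses $m<M$, and any other atoms have fixed periodic masses. Denote by $A$ the set of cells containing the heavy isotope, and by $\theta=|A|/N$ its concentration. In equilibrium at a chemical potential difference $\mu$, the arrangement $A$ has probability $\psi(A)/Z$, where

$$
\psi(A)=e^{-[F(A)-F(\varnothing)-\mu|A|]/T},\qquad Z=\sum_A\psi(A),\qquad p_L(\mu)=\frac TN\ln Z. \tag{13}
$$

The pressure $p_L$ is convex and $p_L'=\langle\theta\rangle\in[0,1]$. By Eq. (2), $|\partial F/\partial m_i|$ is bounded uniformly in $L$. Hence $p_L$ has limit points as $L\to\infty$, and the slope of each tends to $0$ and $1$ as $\mu\to-\infty$ and $+\infty$. All statements below hold for every such limit $p$.

Choose a basis $\mathbf e_1,\dots,\mathbf e_D$ of the Bravais lattice and call the pairs $(\mathbf x,\mathbf x+\mathbf e_l)$ bonds. They form the graph of a periodic square or cubic lattice. Let $J>0$ be such that, for all large $L$,

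$$
W_{\mathbf x,\mathbf x+\mathbf e_l}\ge\frac{2J}{(M-m)^2} \tag{14}
$$

on every bond and for all masses in $[m,M]$ on the sublattice.

*Phase separation.* If $0<T\le J/5$, there is a chemical potential $\mu_c$ at which the concentration jumps:

$$
p'(\mu_c-0)\le\varepsilon,\qquad p'(\mu_c+0)\ge1-\varepsilon,\qquad\varepsilon=\left(33e^{-J/T}\right)^{2D}<0.003. \tag{15}
$$

Appendix C shows that in every crystal, for a suitable basis, Eq. (14) holds with $J=c_3(M-m)^2$ at all $T\le c_4$. Appendix F excludes a jump at high temperature. Since $M-m\le m_+-m_-$, we obtain constants $c_5,c_6>0$ such that

$$
\begin{aligned}
&\text{Eq. (15) holds for }0<T\le c_5(M-m)^2,\\
&p'\text{ is continuous for }T\ge c_6(M-m)^2.
\end{aligned} \tag{16}
$$

We now derive Eq. (15).

### A. Free energy of mixing

Let $\partial A$ be the set of bonds with exactly one end in $A$. The mixed second difference of $|\partial A|$ in two occupation numbers is $-2$ on a bond and zero otherwise. By Eqs. (5) and (14), all mixed second differences of $\tilde F(A)=F(A)-J|\partial A|$ are therefore nonpositive. Equivalently, $\tilde F$ is submodular:

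$$
\tilde F(A)+\tilde F(B)\ge\tilde F(A\cup B)+\tilde F(A\cap B). \tag{17}
$$

Given sets $A_1,\dots,A_N$, let $A^{(k)}$ consist of the cells that belong to at least $k$ of them. We apply the standard uncrossing procedure [15], replacing any two non-nested sets by their union and intersection. Each step preserves the multiplicity of every cell, strictly increases $\sum_t|A_t|^2$, and does not increase $\sum_t\tilde F(A_t)$. The procedure therefore ends at the nested family $A^{(k)}$, and

$$
\sum_tF(A_t)-\sum_kF(A^{(k)})\ge J\Big(\sum_t|\partial A_t|-\sum_k|\partial A^{(k)}|\Big)=2J\sum_{\rm bonds}\min(n^+,n^-). \tag{18}
$$

For a given bond, $n^+$ counts the sets $A_t$ that contain only its first end, and $n^-$ those that contain only its second end. The equality holds because the bond lies in $n^++n^-$ of the $\partial A_t$ and in $|n^+-n^-|$ of the $\partial A^{(k)}$.

Take for $A_t$ the $N$ translates of one set $A$. Then $|A|$ of the sets $A^{(k)}$ are the whole lattice and the others are empty, so

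$$
F(A)-\theta F(\text{all})-(1-\theta)F(\varnothing)\ge J|\partial A|. \tag{19}
$$

Every arrangement thus pays at least $J$ per unlike bond. At $T=0$ this is a quantitative form of the conclusion of Ref. [12], valid for any crystal and any mass ratio.

### B. Contour estimate

At $T>0$ we need the probability of a given interface, which Eq. (19) alone does not bound. We use the following theorem of Rinott and Saks and of Aharoni and Keich [16], which extends the four-functions inequality [17]. If nonnegative functions $f_1,\dots,f_N,h_1,\dots,h_N$ on the subsets of a finite set satisfy

$$
\prod_tf_t(A_t)\le\prod_kh_k(A^{(k)})\quad\text{for all }A_1,\dots,A_N,
$$

then

$$
\prod_t\sum_Af_t(A)\le\prod_k\sum_Ah_k(A).
$$

For any set of cells $S$, let $\mathcal E(S)$ be the event that every bond of $\partial S$ has a heavy atom at its end inside $S$ and a light atom at its end outside. We claim that, for all $\mu$ and $T>0$,

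$$
\Pr[\mathcal E(S)]\le e^{-J|\partial S|/T}. \tag{20}
$$

To prove this, label the $N$ sets by the translations $\mathbf t$, and suppose that $A_{\mathbf t}\in\mathcal E(S+\mathbf t)$ for every $\mathbf t$. Each closed lattice line in the direction $\mathbf e_l$ enters $S$ as often as it leaves it. So $\partial S$ contains equal numbers $\beta_l$ of entering and leaving bonds in that direction, and $2\sum_l\beta_l=|\partial S|$.

A fixed bond in the direction $\mathbf e_l$ leaves $S+\mathbf t$ for exactly $\beta_l$ translations and enters it for $\beta_l$ others. Hence $n^\pm\ge\beta_l$, and the right side of Eq. (18) is at least $JN|\partial S|$. Since $\sum_{\mathbf t}|A_{\mathbf t}|=\sum_k|A^{(k)}|$, the chemical potential cancels, and

$$
\prod_{\mathbf t}\psi(A_{\mathbf t})\le e^{-JN|\partial S|/T}\prod_k\psi(A^{(k)}).
$$

The theorem therefore applies with $f_{\mathbf t}=\psi\,\mathbf 1_{\mathcal E(S+\mathbf t)}$ and $h_k=e^{-J|\partial S|/T}\psi$. By translation invariance its conclusion reads

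$$
\big(Z\Pr[\mathcal E(S)]\big)^N\le\big(Ze^{-J|\partial S|/T}\big)^N,
$$

which is Eq. (20).

### C. The first-order transition

A heavy and a light atom are always separated by an interface. Summing Eq. (20) over interfaces (Appendix E) gives, for $T\le J/5$,

$$
\Pr[\mathbf x\in A,\ \mathbf y\notin A]\le\varepsilon/2+o(1)\qquad(L\to\infty), \tag{21}
$$

uniformly in $\mathbf x$, $\mathbf y$ and $\mu$. Averaging over $\mathbf x$ and $\mathbf y$ yields $\langle\theta(1-\theta)\rangle\le\varepsilon/2+o(1)$.

Suppose that $p$ is differentiable at $\mu$. We have

$$
\langle e^{\lambda N\theta/T}\rangle=e^{N[p_L(\mu+\lambda)-p_L(\mu)]/T}.
$$

The exponential Chebyshev inequality, with small $\lambda$ of either sign, then shows that $\theta\to p'(\mu)$ in probability along the sequence of sizes defining $p$. Consequently $p'(1-p')\le\varepsilon/2$, so either $p'\le\varepsilon$ or $p'\ge1-\varepsilon$.

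The derivative exists almost everywhere and rises monotonically from $0$ to $1$. It must therefore jump across the interval $(\varepsilon,1-\varepsilon)$. This proves Eq. (15).

### D. The cubic lattice

For the one-branch cubic lattice of Ref. [6], with spring constant $f$, the criterion is explicit. Expand $G$ in the off-diagonal part of $K$. All terms are nonnegative, and the first gives

$$
G_{\mathbf x,\mathbf x+\mathbf e_l}\ge f/(2Df+M\omega^2)^2.
$$

With $\Omega^2=2Df/M$, it follows that

$$
W_{\mathbf x,\mathbf x+\mathbf e_l}\ge\frac{T}{4D^2M^2}\sum_{n\ge1}\frac{(\omega_n/\Omega)^4}{[1+(\omega_n/\Omega)^2]^4}\ge\frac{\Omega-4T}{256D^2M^2}.
$$

In the last step we used that $x^4/(1+x^2)^4$ has integral $\pi/32$ and a single maximum $1/16$. A Riemann sum of such a function falls below its integral by at most the step times the maximum.

In terms of the coupling $g=1-m/M$ we may thus take $J=g^2(\Omega-4T)/(512D^2)$. For every mass ratio, the isotopes separate whenever

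$$
0<T\le\frac{g^2\,\Omega}{2600\,D^2}. \tag{22}
$$

The numerical constant is only a sufficient one, and we have not optimized it.

## V. Discussion

The derivation of Eq. (20) uses only translation invariance and Eq. (17). It therefore applies to any attractive lattice gas in the sense of Fortuin, Kasteleyn and Ginibre [18], with forces of any range and any number of bodies. The original Peierls argument [19] needs a symmetry between the two phases, which is absent here. The usual replacements are Pirogov–Sinai theory [20] and chessboard estimates [21]. The latter require reflection positivity, which is not available for general force constants. Our average over translations plays the role of the chessboard reflections, and the last step in Sec. IV C follows the forbidden-gap argument of Biskup and Kotecký [22]. A fermionic analogue of Eq. (19) was proved for the Falicov–Kimball model by Freericks, Lieb and Ueltschi [23].

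The results have the following limits.

- The masses are bounded, so the unitary limit and the pinning potentials of Ref. [6] are not covered.
- Our assumptions exclude long-range Coulomb forces and the flexural modes of free membranes.
- Equation (10) is informative for bounded $Tr$. Far beyond the thermal length we have only the exponential bound (6).
- Equation (15) describes equilibrium in the harmonic model and says nothing about the time needed to reach it. In real mixtures the difference in molar volume can contribute much more to the free energy of mixing [24].

## VI. Conclusion

The phonon-mediated Casimir interaction between mass impurities obeys one long-distance law, Eq. (10), in all stable finite-range harmonic crystals and at all impurity concentrations. In two and three dimensions, the same interaction, with all its many-body terms included, separates any two isotopes through a first-order transition. The transition occurs at temperatures of the order of the squared mass difference.

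## Appendix A. Bounds on the Green's function

We use the exponential weights of Combes and Thomas [25]. Let $\mathbf X$ denote multiplication by the cell position. For real $\boldsymbol\eta$, the Hermitian part of $e^{\boldsymbol\eta\cdot\mathbf X}Ke^{-\boldsymbol\eta\cdot\mathbf X}$ has blocks $K_{ij}\cosh[\boldsymbol\eta\cdot(\mathbf x_i-\mathbf x_j)]$. For $\eta\le1$ it is therefore at least $K-C\eta^2$.

For small $b$ and $\eta\le b\min(\omega,1)$, the conjugate of $K+\omega^2\hat m$ thus has Hermitian part at least $m_-\omega^2/2$. By analytic continuation from imaginary $\boldsymbol\eta$, its inverse is the conjugate of $G$. In operator norm,

$$
\|e^{\boldsymbol\eta\cdot\mathbf X}\,\Gamma\,e^{-\boldsymbol\eta\cdot\mathbf X}\|\le2/m_-. \tag{A1}
$$

*High frequencies.* For $\omega\ge1$, Eq. (A1) gives $\|\Gamma_{ij}\|\le Ce^{-br}$. The identity $m_i\Gamma_{ij}=-\omega^{-2}(K\Gamma)_{ij}$ for $i\ne j$ improves this to $C\omega^{-2}e^{-br}$.

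*Low frequencies.* For $\omega\le1$, introduce a reference crystal in which all masses equal $\rho/\nu\in[m_-,m_+]$. Its Green's function is $\hat G^0(\mathbf k)=[\hat K(\mathbf k)+\omega^2\rho/\nu]^{-1}$.

Apply the same estimate of the Hermitian part to $\hat K(\mathbf k+\mathrm i\boldsymbol\eta)$, decreasing $b$ if necessary. It shows that $\hat G^0$ is analytic and bounded by $C(k+\omega)^{-2}$ for $\eta\le4b(k+\omega)$. Cauchy's inequalities give

$$
\|\partial^{\,l}\hat G^0(\mathbf k+\mathrm i\boldsymbol\eta)\|\le C_l\,(k+\omega)^{-2-l},\qquad\eta\le b\omega. \tag{A2}
$$

Shifting the contour and integrating by parts $D-1$ times, we find

$$
G^0(\mathbf r)=e^{-\boldsymbol\eta\cdot\mathbf r}\Big(\frac{\mathrm i}{r}\Big)^{D-1}\int_{BZ}\frac{d^Dk}{(2\pi)^D}\,e^{\mathrm i\mathbf k\cdot\mathbf r}\,(\hat{\mathbf r}\cdot\partial_{\mathbf k})^{D-1}\hat G^0(\mathbf k+\mathrm i\boldsymbol\eta). \tag{A3}
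$$

The integral is at most $C/\omega$. With $\boldsymbol\eta=b\omega\hat{\mathbf r}$ we obtain $\|\Gamma^0_{ij}\|\le C\omega r^{1-D}e^{-b\omega r}$, where $\Gamma^0=\omega^2G^0$.

The true masses enter through $V=\hat m-\rho/\nu$ and the exact identity

$$
\Gamma=\Gamma^0-\Gamma^0V\Gamma^0+\Gamma^0V\Gamma V\Gamma^0. \tag{A4}
$$

Let $\phi_j$ be the block column of $\Gamma^0$ belonging to atom $j$. For $D\le3$ and $\eta\le b\omega$, Parseval's identity gives

$$
\|e^{\boldsymbol\eta\cdot(\mathbf X-\mathbf x_j)}\phi_j\|_2^2\le C\omega^4\int\frac{d^Dk}{(k+\omega)^4}\le C\omega^D. \tag{A5}
$$

The last two terms of Eq. (A4) have blocks $\phi_i^TV\phi_j$ and $\phi_i^TV\Gamma V\phi_j$. Inserting the weights and using Eqs. (A1) and (A5), we get

$$
\|\Gamma_{ij}-\Gamma^0_{ij}\|\le C\omega^De^{-b\omega r}. \tag{A6}
$$

*All frequencies.* With $a=b/2$, the two ranges combine into

$$
\|\Gamma_{ij}(\omega)\|\le C\,r^{-D}(1+\omega r)^{-2}e^{-ar\min(\omega,1)}. \tag{A7}
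$$

A sum of decreasing terms is bounded by the corresponding integral, so $T\sum_{n\ge1}(1+\omega_nr)^{-4}\le C/r$. Equation (6) follows.

*Periodic boundary conditions.* The Green's function of the finite crystal is $\sum_{\mathbf z}G_{i,j+L\mathbf z}$. Here $\mathbf z$ runs over the lattice and $G$ belongs to the periodically repeated masses. By Eq. (A7), for $\omega\ge\omega_*>0$ all images except the nearest contribute to $\Gamma_{ij}$ at most $\omega^{-2}$ times a quantity exponentially small in $L$. This bound is uniform in the masses.

## Appendix B. Derivation of the long-distance law

Let $E$ be the $\nu s\times s$ matrix that assigns the same displacement to all atoms of a cell. Expand $\hat K=K^{(0)}+K^{(1)}(\mathbf k)+K^{(2)}(\mathbf k)+\dots$ in powers of $\mathbf k$. Translation invariance gives $K^{(0)}E=0$, and positivity forces $E^TK^{(1)}E=0$. With $(K^{(0)})^+$ the inverse on the optical subspace, the acoustic matrix is

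$$
\Lambda(\mathbf q)=E^T\left[K^{(2)}(\mathbf q)-K^{(1)}(\mathbf q)(K^{(0)})^+K^{(1)}(\mathbf q)\right]E. \tag{B1}
$$

It is real and symmetric, and stability makes it positive definite for $\mathbf q\ne0$.

Put $\mathbf x_j=0$ and take for $\rho$ the mean density. Consider any sequence with $r\to\infty$, $\hat{\mathbf r}\to\mathbf n$ and $\omega r\to w\in(0,\infty)$. The masses $m_i,m_j$ may vary along it, since this does not affect Eq. (8). We show that

$$
r^D\Gamma_{ij}(\omega)\to w^2\mathcal G(\mathbf n,w) \tag{B2}
$$

by treating the three terms of Eq. (A4) in turn.

*First term.* Block inversion with respect to the range of $E$ gives

$$
r^{-2}\hat G^0(\mathbf q/r)\to E\,[\Lambda(\mathbf q)+\rho w^2]^{-1}E^T. \tag{B3}
$$

By Eq. (A2), the convergence is locally uniform and extends to derivatives. Substitute $\mathbf k=\mathbf q/r$ in Eq. (A3) with $\boldsymbol\eta=0$. The integrand is dominated by $C(q+w)^{-D-1}$, so $r^D\Gamma^0_{ij}\to w^2\mathcal G(\mathbf n,w)$.

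*Second term.* Let $\Phi_j(\boldsymbol\xi)$ be $r^D$ times the value of $\phi_j$ in the cell containing $r\boldsymbol\xi$. By the previous step, $\Phi_j\to Ew^2\mathcal G(\boldsymbol\xi,w)$ for $\boldsymbol\xi\neq0$. The $L^2$ norms also converge, by Parseval's identity, Eq. (B3) and domination by $C(q+w)^{-4}$. Hence the convergence holds in $L^2$. The uniform exponential tails in Eq. (A5) make it hold in $L^1$ as well. Likewise $\Phi_i\to Ew^2\mathcal G(\boldsymbol\xi-\mathbf n,w)$ in $L^2$.

Now

$$
r^D(\Gamma^0V\Gamma^0)_{ij}=\int d^D\xi\;\Phi_i^T(\boldsymbol\xi)\,V(r\boldsymbol\xi)\,\Phi_j(\boldsymbol\xi).
$$

Since $V$ is bounded, we may replace $\Phi_i$ and $\Phi_j$ by their limits. Then $V$ appears only through $E^TVE$, which is the mass of the cell minus $\rho$. By Eq. (8), this bounded function tends to zero when integrated against any fixed integrable function. The second term therefore vanishes in the limit.

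*Third term.* As quadratic forms, $0\le\Gamma\le(m_+/m_-)\Gamma^0$. By the Cauchy–Schwarz inequality and Eq. (A5), it suffices to show that $r^D\langle v,\Gamma^0v\rangle\to0$ for each column $v$ of $V\phi_j$. In Fourier space,

$$
r^D\langle v,\Gamma^0v\rangle=\int_{rBZ}\frac{d^Dq}{(2\pi)^D}\;\hat v(\mathbf q/r)^\dagger\,\hat\Gamma^0(\mathbf q/r)\,\hat v(\mathbf q/r).
$$

The region $q>q_0$ contributes at most $Cw^2q_0^{-2}r^D\|v\|_2^2\le Cw^{D+2}q_0^{-2}$.

In the region $q\le q_0$, the function $\hat v$ is uniformly bounded because $\Phi_j$ converges in $L^1$. By Eq. (B3), only $E^T\hat v(\mathbf q/r)$ matters in the limit. Up to $o(1)$, this is a column of

$$
\int d^D\xi\,e^{-\mathrm i\mathbf q\cdot\boldsymbol\xi}\,E^TV(r\boldsymbol\xi)E\;w^2\mathcal G(\boldsymbol\xi,w),
$$

which tends to zero by Eq. (8). Letting first $r\to\infty$ and then $q_0\to\infty$ completes the proof of Eq. (B2).

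*Frequency sum.* Set

$$
d_r(w)=r^{2D}\|\Gamma_{ij}(w/r)\|^2-\|w^2\mathcal G(\hat{\mathbf r},w)\|^2.
$$

Since Eq. (B2) holds along every sequence, $d_r\to0$ uniformly on compact subsets of $(0,\infty)$. Equation (A7) gives $|d_r|\le C(1+w)^{-4}$. With $\tau=Tr$ and any $\delta>0$,

$$
r^{2D+1}|W_{ij}-\mathcal W|\le\tau\sum_{n\ge1}|d_r(2\pi n\tau)|\le C\delta+\frac1{2\pi}\sup_{w\ge\delta}(1+w)^2|d_r(w)|.
$$

The same bound holds for the integral at $T=0$. The right side is independent of $T$, and its second term tends to zero. Since $\delta$ is arbitrary, integration in Eq. (5) gives Eq. (10).

## Appendix C. Lower bound on the interaction

We first show that $\mathcal G(\mathbf n,w)$ is positive definite for small $w$, uniformly in the unit vector $\mathbf n$.

In $D=1$, with $\Lambda_1=\Lambda(1)$, one has $\mathcal G=(2w)^{-1}(\rho\Lambda_1)^{-1/2}\exp(-w\sqrt{\rho/\Lambda_1})$.

In $D=2$, split Eq. (9) with a smooth even cutoff supported in $q<1$. The inner part is at least a positive constant times $\ln(1/w)$, since $\cos(\mathbf q\cdot\mathbf n)\ge\cos1$. The outer part is bounded after one integration by parts.

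In $D=3$, the radial integration at $w=0$ gives

$$
\mathcal G(\mathbf n,0)=\frac1{8\pi^2}\oint\Lambda(\mathbf e)^{-1}d\varphi>0,
$$

where $\mathbf e$ runs over the unit circle perpendicular to $\mathbf n$. Moreover,

$$
\|\mathcal G(\mathbf n,w)-\mathcal G(\mathbf n,0)\|\le C\int\frac{w^2\,d^3q}{q^2(q^2+w^2)}\le Cw.
$$

In all three cases, therefore, $\mathcal W(\mathbf r,0)>0$.

In $D=2,3$ we also obtain $\|w^2\mathcal G\|/w^D\to\infty$ as $w\to0$. Take $\rho=\nu m_-$ for the reference crystal, and let $C$ be the constant in Eq. (A6). Choose $w_0$ such that $\|w^2\mathcal G\|\ge(C+2)w^D$ on $[w_0,2w_0]$.

The convergence $r^D\Gamma^0_{ij}\to w^2\mathcal G$ does not involve the true masses. Together with Eq. (A6), it gives an $r_0$ such that, for every configuration,

$$
\|\Gamma_{ij}(\omega)\|\ge(w_0/r)^D\qquad\text{if } r\ge r_0\text{ and } w_0\le\omega r\le2w_0. \tag{C1}
$$

For $4\pi Tr\le w_0$ this window contains at least $w_0/(4\pi Tr)$ Matsubara frequencies. Hence $W_{ij}\ge(w_0/r)^{2D+1}/4\pi$, which is Eq. (7).

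To obtain Eq. (14), we need a lattice basis whose vectors are all longer than $r_0$. Starting from any basis $\mathbf a_l$, take

$$
\mathbf e_1=k\mathbf a_1+\mathbf a_2,\qquad\mathbf e_2=(k+1)\mathbf a_1+\mathbf a_2,\qquad\mathbf e_3=k\mathbf a_1+\mathbf a_3
$$

with a large integer $k$, omitting $\mathbf e_3$ in $D=2$. By the end of Appendix A, Eq. (C1) holds on these bonds in all large periodic crystals, with its right side halved. This proves Eq. (14) with $J=c_3(M-m)^2$ for $T\le c_4$.

## Appendix D. The isotropic solid

Let $y_\lambda=e^{-\omega r/c_\lambda}/4\pi r$ for $\lambda=L,T$. Equation (9) becomes

$$
\rho\omega^2\mathcal G=(\omega/c_T)^2y_T\,\mathbb 1-\nabla\nabla(y_T-y_L).
$$

Put $l=\omega r/c_L$ and $t=\omega r/c_T$. The matrix $4\pi\rho r^3\omega^2\mathcal G$ has one eigenvalue along $\mathbf r$ and two equal ones across it:

$$
\gamma_\parallel=(2+2l+l^2)e^{-l}-2(1+t)e^{-t},\qquad\gamma_\perp=(1+t+t^2)e^{-t}-(1+l)e^{-l}.
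$$

At any temperature, therefore,

$$
\mathcal W=\frac{T}{16\pi^2\rho^2r^6}\sum_{n\ge1}\left(\gamma_\parallel^2+2\gamma_\perp^2\right)\Big|_{\omega=\omega_n},
$$

where

$$
\begin{aligned}
\gamma_\parallel^2+2\gamma_\perp^2={}&(6+12l+10l^2+4l^3+l^4)e^{-2l}+(6+12t+10t^2+4t^3+2t^4)e^{-2t}\\
&-4\left[3+3(l+t)+(l+t)^2+lt(1+l+t)\right]e^{-l-t}.
\end{aligned}
$$

Integrated over $\omega r$, the three terms give

$$
\frac{43c_L}{4},\qquad\frac{23c_T}{2},\qquad-\frac{32c_Lc_T}{c_L+c_T}\left[1+\frac{c_Lc_T}{(c_L+c_T)^2}\right].
$$

Dividing their sum by $32\pi^3\rho^2r^7$ yields Eq. (12).

## Appendix E. Summation over interfaces

Suppose that $\mathbf x\in A$ and $\mathbf y\notin A$. Remove from the lattice the connected cluster of $A$ containing $\mathbf x$. Let $Y$ be the component of $\mathbf y$ in what remains, and let $S$ be the complement of $Y$. Both $S$ and $Y$ are connected, and $\mathcal E(S)$ occurs. The set $S$ is determined by $\partial S$ and $\mathbf x$. It remains to sum Eq. (20) over all such $\partial S$.

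Call two bonds adjacent if they belong to a common plaquette, that is, an elementary square of the bond graph. Each bond has at most 12 neighbors. The number of connected sets of $k$ bonds containing a given bond is therefore at most $(12e)^{k-1}\le33^{k-1}$ [27]. Put $z=33e^{-J/T}$, so that $z<0.2224$ for $T\le J/5$.

*Large interfaces.* The interfaces whose components all have at least $L/2$ bonds contribute at most

$$
\exp\Big(DN\sum_{k\ge L/2}z^k\Big)-1,
$$

which tends to zero as $L\to\infty$.

*Small interfaces.* Otherwise $\partial S$ has a component $\gamma$ with $k<L/2$ bonds. We use a parity argument as in Ref. [26]. Like $\partial S$ itself, $\gamma$ meets every plaquette in an even number of bonds. Its intersections with the $L^{D-1}$ straight loops winding in a given direction thus all have the same parity. This parity is even, because $k<L^{D-1}$.

Plaquettes and winding loops generate all cycles modulo 2, so $\gamma$ is the boundary of a set of cells. Since $S$ and $Y$ are connected, that set is $S$ or $Y$. Hence $\gamma=\partial S$.

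The bonds of $\gamma$ lie in a box with at most $k+1$ cells per side, and the exterior of this box is connected. One of $S$ and $Y$ therefore lies inside the box. It follows that $k\ge2D$, and that $\gamma$ contains one of the first $k$ bonds of the ray in the direction $\mathbf e_1$ from $\mathbf x$ or from $\mathbf y$. These interfaces contribute at most

$$
\frac2{33}\sum_{k\ge2D}kz^k=\frac{2}{33}\left[\frac{2D}{1-z}+\frac{z}{(1-z)^2}\right]z^{2D}\le\frac{z^{2D}}2
$$

for $D\le3$. This proves Eq. (21).

## Appendix F. Absence of a concentration jump at high temperature

We use Dobrushin's criterion in the form of Föllmer's covariance estimate [28]. Consider a translation-invariant system of binary variables. Let $\alpha_{\mathbf{xy}}$ be the largest change in the conditional probability of $\mathbf x\in A$ that can be caused by changing the cell $\mathbf y$ alone. The estimate states that if $\alpha=\sum_{\mathbf y}\alpha_{\mathbf{xy}}<1$, then $\operatorname{Var}|A|\le N/[4(1-\alpha)]$.

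Changing the cell $\mathbf y$ shifts the conditional log-odds at $\mathbf x$ by at most $(M-m)^2\sup W_{\mathbf{xy}}/T$. The logistic function has slope at most $1/4$, so

$$
\alpha_{\mathbf{xy}}\le\frac{(M-m)^2}{4T}\sup W_{\mathbf{xy}}.
$$

By Eq. (6) and the image estimate of Appendix A, $\sum_{\mathbf y}\sup W_{\mathbf{xy}}\le C$ for all large $L$. Thus $\alpha\le1/2$ for $T\ge c_6(M-m)^2$. In that range

$$
p_L''=\frac{\operatorname{Var}|A|}{NT}\le\frac1{2T}
$$

uniformly in $\mu$ and in large $L$. Hence $p'$ is continuous, which completes the proof of Eq. (16).
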